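\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\dK}{d_{\mathrm{Kol}}}

\begin{document}

\title{Fluctuations of the Nodal Volume in the Multi-Energy\\ Berry Random Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
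We study the volume of the common zero set of $m\le d$ independent Berry Random Waves on $\R^d$, $d\ge2$, with arbitrary wave-numbers $k_1\le\dots\le k_m$, inside an arbitrary bounded Borel set of positive measure. We prove that the Central Limit Theorem holds if and only if $k_1\to\infty$, we identify all other limit laws, and we obtain variance asymptotics which are uniform in $k_2,\dots,k_m$. The case $d=m=2$ was treated by Smutek for convex domains, along subsequences on which $\ln k_1$ and $\ln k_2$ are comparable, with the Wasserstein bound $O((\ln k_2)^{-1/2})$. In that case we expand the variance up to a power-saving error, and we find the sharp regularity of the domain under which the logarithmic variance law holds. We also show that, for sufficiently regular domains, the Wasserstein and Kolmogorov distances to the Gaussian law have exact order $(\ln(2+k_1))^{-3/2}$ for all wave-numbers. The leading constant is explicit and depends on both $k_1/k_2$ and $k_2-k_1$. For $d\ge3$ we obtain a polynomial rate.
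\end{abstract}

\section{Introduction}

This paper concerns the intersection of the nodal sets of several independent \textit{Berry Random Waves} \cite{Ber77,Ber02} whose energies are unrelated to each other. Given $d\ge2$, $1\le m\le d$ and independent waves $b_1,\dots,b_m$ on $\R^d$ with wave-numbers
$$0<k:=k_1\le k_2\le\dots\le k_m=:K,$$
we consider the \textit{nodal volume}
\begin{equation}\label{e.N}
\N:=\mathcal H^{d-m}\big(\{x\in\D: b_1(x)=\dots=b_m(x)=0\}\big),
\end{equation}
where $\mathcal H^{d-m}$ is the Hausdorff measure. For $m=d$ it is a count of points, the \textit{nodal number}.

Smutek \cite[Theorems 2.1 and 2.2]{Smu24} studied the case $d=m=2$, with $\D$ convex and piecewise $C^1$. He considered sequences with $k\to\infty$ along which the limits
$$r^{log}=\lim\frac{\ln k}{\ln K}>0,\qquad r_\infty=\lim\frac kK,\qquad r^{exp}=1-\lim\frac{\ln(1+K-k)}{\ln K}$$
exist, and proved that
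\begin{equation}\label{e.old}
\Var\N\sim|\D|\,\frac{r^{log}+36r_\infty+r_\infty^2+50r^{exp}}{512\pi^3}\,K^2\ln K .
\end{equation}
He also proved a Central Limit Theorem (CLT) with error $O((\ln K)^{-1/2})$ in the $1$-Wasserstein distance. Higher dimensions and more energies are mentioned there as a possible extension \cite[Subsection 4.1]{Smu24}. Our contributions are as follows.

\begin{enumerate}
\item \textbf{(Variance in the plane)} Theorem \ref{t.var2} gives one expansion, valid for all $2\le k\le K$, which includes the term of order $K^2$ and has a power-saving error for regular domains. It implies (\ref{e.old}) whenever $|\D\triangle(\D+z)|=O(|z|^{1/2})$. The exponent $1/2$ cannot be lowered, because on rougher domains the 2nd chaos can dominate.
\item \textbf{(Variance in higher dimensions)} Theorem \ref{t.vard} gives the asymptotic variance for all $d\ge3$, all $m\le d$ and all domains. The constant is a continuous, strictly positive function of the ratios $k/k_j\in[0,1]$.
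\item \textbf{(All limit laws)} Theorem \ref{t.law} shows that, for every $d$, $m$ and $\D$, the CLT holds if and only if $k\to\infty$. It also lists the remaining limit laws.
\item \textbf{(Exact rate of convergence)} Theorem \ref{t.rate} gives a one-term Edgeworth expansion for the two-energy planar model. The distance to the Gaussian law has exact order $(\ln(2+k))^{-3/2}$, whatever the value of $K$. For $d\ge3$ we prove a rate $k^{-c}$; we do not determine the best exponent.
\end{enumerate}

\subsection{Notation}

\begin{enumerate}[label=\textbf{N.\arabic*}]
\item A \textit{domain} is a bounded Borel set $\D\subset\R^d$ of Lebesgue measure $|\D|>0$. We put
$$g(z):=|\D\cap(\D+z)|,\qquad \omega(s):=\sup_{|z|\le s}|\D\triangle(\D+z)|,$$
and we write $\bar g(s)$ for the mean of $g$ on the sphere of radius $s$. The function $\omega$ is bounded and subadditive, it tends to $0$ at $0$, and $|g(z)-g(z')|\le\omega(|z-z'|)$.
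\item For $\eta\in(0,1]$, the domain is \textit{$\eta$-regular} if $\omega(s)=O(s^\eta)$. Sets of finite perimeter, convex bodies among them, are $1$-regular. The von Koch snowflake is $\eta$-regular with $\eta=2-\ln4/\ln3>1/2$.
\item The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $d,\D,\eta$, but never on the wave-numbers. The symbol $o(\cdot)$ refers to $k\to\infty$ and is uniform in $k_2,\dots,k_m$.
\item $Z$ is a standard Gaussian variable with density $\phi$, $\gamma$ is the standard Gaussian measure in any dimension, and $H_q$ is the $q$-th probabilistic Hermite polynomial. We write $W_1$ and $\dK$ for the $1$-Wasserstein and Kolmogorov distances, $\|\cdot\|$ for the operator norm, and $\hat f(\zeta)=\int f(x)e^{-i\zeta\cdot x}dx$.
\end{enumerate}

\subsection{Berry's random wave model}

Let $\mu$ be the uniform probability measure on $\mathbb S^{d-1}$ and let $\rho(|z|):=\int e^{i\theta\cdot z}\mu(d\theta)$. For $d=2$, $\rho$ is the Bessel function $\mathrm J_0$. The wave $b_j$ is the smooth centred Gaussian field with covariance $\rho(k_j|x-y|)$. We always take $b_j(x)=B_j(k_jx)$, where $B_1,\dots,B_m$ are independent waves of wave-number $1$.

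\subsection{Nodal volume}

The Kac--Rice formula gives
\begin{equation}\label{e.mean}
\E\N=\lambda|\D|,\qquad \lambda:=\bar J\prod_{j=1}^m\frac{k_j}{\sqrt{2\pi d}},\qquad \bar J:=2^{m/2}\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac{d-m+1}2)} .
\end{equation}
For $d=m=2$ we have $\lambda=kK/4\pi$. We will see that $0<\Var\N<\infty$, and we set
$$Y:=\N/\lambda,\qquad \tN:=(\N-\E\N)/\sqrt{\Var\N}.$$

\subsection{Outline of the Paper}

The theorems are stated in Section \ref{s.res} and compared with the literature in Section \ref{s.rel}. Section \ref{s.pre} sets up the chaos decomposition. Sections \ref{s.two} and \ref{s.high} treat the 2nd projection and the projections of order at least $6$. The variance is computed in Section \ref{s.var}, and Section \ref{s.dist} contains the proofs of the distributional results.

\section{Results}\label{s.res}

\subsection{Parameters}

For $d=m=2$ we use the ratio, the detuning and a logarithmic factor:
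$$r:=\frac kK,\qquad\delta:=K-k,\qquad\Lambda:=(1+36r+r^2)\ln k+50r\ln_+\frac k{1+\delta},$$
where $\ln_+=\max(\ln,0)$. Thus $\ln k\le\Lambda\le88\ln k$ for $k\ge1$. In any dimension we put
\begin{equation}\label{e.S}
S(k):=\frac18\iint|\theta+\theta'|^4\,\big|\hat\one_\D(k(\theta+\theta'))\big|^2\mu(d\theta)\mu(d\theta').
\end{equation}

Given three points of the plane, write $x_i-x_{i+1}=\ell_i\theta_i$ with $\ell_i>0$, $|\theta_i|=1$ and indices modulo $3$. Let $\Delta_i$ be the angle between $\theta_i$ and $\theta_{i+1}$, and define
\begin{align*}
T&:=\int_{\D^3}\prod_{i=1}^3\frac{\cos2\Delta_i}{\ell_i}\,dx,\\
\Theta(\delta)&:=\sum_{\epsilon\in\{-1,1\}^3}\int_{\D^3}\prod_{i=1}^3\frac{e^{\mathrm i\delta\epsilon_i\ell_i}\,(4\epsilon_i\epsilon_{i+1}\cos\Delta_i-\cos2\Delta_i)}{\ell_i}\,dx,\\
\mathsf s(r,\delta)&:=(1+27r+27r^2+r^3)\,T+r^{3/2}\,\Theta(\delta).
\end{align*}
The integrals converge absolutely, $\Theta$ is real and bounded, and Lemma \ref{l.pos} shows that $\mathsf s(r,\delta)\ge T>0$.

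\subsection{Scaling results}

\begin{theorem}\label{t.var2}
Let $d=m=2$ and $2\le k\le K$.
\begin{enumerate}[label=(\roman*)]
\item For every domain,
$$\Var\N=\frac{K^2}{512\pi^3}\Big(|\D|\Lambda+32\pi k^2\big(S(k)+S(K)\big)+o(\ln k)\Big).$$
\item There is a continuous function $c_0:[0,1]\to\R$, independent of $\D$, such that for every $\eta$-regular domain
$$\Var\N=\frac{K^2}{512\pi^3}\Big(\int_{1/k}^\infty\big(1+36r+r^2+50r\cos2\delta s\big)\bar g(s)\frac{ds}s+|\D|c_0(r)+O(k^{1/2-\eta})\Big).$$
In particular, if $\eta\ge1/2$, then
\begin{equation}\label{e.log}
\Var\N=\frac{|\D|K^2}{512\pi^3}\big(\Lambda+O(1)\big).
\end{equation}
\item For every $\eta<1/2$ there are an $\eta$-regular domain and a sequence of values $k\to\infty$ along which $\Var\N\ge cK^2k^{1/2-\eta}$ for all $K\ge k$.
\end{enumerate}
\end{theorem}

Along the sequences considered in \cite{Smu24}, $\Lambda/\ln K$ tends to the numerator in (\ref{e.old}), so (\ref{e.log}) contains that formula.

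\begin{theorem}\label{t.vard}
Let $d\ge3$ and $1\le m\le d$. There is a continuous function $C_{d,m}:[0,1]^{m-1}\to(0,\infty)$, given by (\ref{e.Cdm}), such that for every domain
$$\Var\N=\frac{\lambda^2|\D|}{k^d}\Big(C_{d,m}\Big(\frac k{k_2},\dots,\frac k{k_m}\Big)+o(1)\Big).$$
If $\D$ is $\eta$-regular, the term $o(1)$ is $O(k^{-\eta}\ln k)$.
\end{theorem}

\subsection{Distributional results}

Any sequence of wave-numbers has a subsequence covered by one of the cases of the next theorem.

\begin{theorem}\label{t.law}
Let $d\ge2$, $1\le m\le d$, and let $\D$ be any domain. Along a sequence of wave-numbers, $\tN\overset d\to Z$ if and only if $k\to\infty$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $k_j\to k_j^*\in(0,\infty)$ for $j\le p$, where $p\ge1$, and $k_j\to\infty$ for $j>p$, then $\tN$ converges in $L^2(\PP)$ to the standardised $(d-p)$-dimensional nodal volume of the waves $B_j(k_j^*\,\cdot)$, $j\le p$, in $\D$;
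\item if $k\to0$, then $\tN\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.rate}
Let $\D$ be $\eta$-regular.
\begin{enumerate}[label=(\roman*)]
\item Let $d=m=2$ and $\eta>1/2$. For $k\ge2$ put $\kappa:=\mathsf s(r,\delta)\big(\frac2{\pi|\D|\Lambda}\big)^{3/2}\asymp(\ln k)^{-3/2}$. Then, uniformly in $x\in\R$,
$$\PP(\tN\le x)=\PP(Z\le x)+\frac\kappa6(x^2-1)\phi(x)+o(\kappa),$$
and
$$\dK(\tN,Z)=\Big(\frac1{6\sqrt{2\pi}}+o(1)\Big)\kappa,\qquad W_1(\tN,Z)=\Big(\frac2{3\sqrt{2\pi e}}+o(1)\Big)\kappa .$$
For all $0<k\le K$ we have $\dK(\tN,Z)\asymp W_1(\tN,Z)\asymp(\ln(2+k))^{-3/2}$.
\item Let $d\ge3$ and $1\le m\le d$. Then $\dK(\tN,Z)+W_1(\tN,Z)\le Ck^{-c}$ for $k\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r.det}
The three parameters of \cite{Smu24} do not determine the constant in (i). They all equal $1$ both for $K=k$ and for $K=k+\ln k$. However, $\Theta(0)>0$, while $\Theta(\delta)\to0$ as $\delta\to\infty$ (Lemma \ref{l.pos}).
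\end{remark}

\section{Related Models and Results}\label{s.rel}

\begin{enumerate}
\item \textit{(One energy)} The planar logarithmic laws were predicted by Berry \cite{Ber02} and proved, together with the CLTs, by Nourdin, Peccati and Rossi \cite{NPR19}. Nodal lines in $\R^3$ were studied by Dalmao, Estrade and Le\'on \cite{DEL21}. Gass \cite{Gas25} obtained variance asymptotics and CLTs in general dimension and codimension, for waves with a common wave-number and test functions satisfying a Fourier decay condition. Our proof that $C_{d,m}>0$ uses his spectral point of view.
\item \textit{(Two energies)} The closest work is \cite{Smu24}, where the resonance at $K\approx k$ and the constants $36$ and $50$ in (\ref{e.old}) were found. Remark 2.1 there indicates how to allow $r^{log}=0$, and Section 3 there discusses bounded $k$ heuristically. Our proofs do not rely on the results of that paper.
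\item \textit{(Methods)} The Edgeworth expansion comes from iterating the Malliavin--Stein method, as in \cite{NP10,BBNP12}. Lemma \ref{l.diag} is a smooth variant of Taqqu's product inequality \cite{Taq77}, and Lemma \ref{l.count} is an instance of power counting \cite{Wei60}. That the two-point function of signed zeros is an exact derivative is known in physics \cite{LM92,BD00}. The decomposition of the kernel $1/|z|$ along lines, used in Lemma \ref{l.pos}, plays a central role in \cite{GPS26}.
\end{enumerate}

\section{Preliminaries}\label{s.pre}

\subsection{The covariance functions}

Let $X_j:=(b_j,\sqrt d\,k_j^{-1}\nabla b_j)$ and $X:=(X_1,\dots,X_m)$. Each $X(x)$ is a standard Gaussian vector. We write points of its state space as $\xi=(\xi_1,\dots,\xi_m)$, with $\xi_j=(u_j,v_j)\in\R\times\R^d$. With $w(\theta):=(1,i\sqrt d\,\theta)$, we have
\begin{gather*}
A(z):=\E[X(z)X(0)^T]=\diag\big(R(k_1z),\dots,R(k_mz)\big),\\
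R(z):=\int e^{i\theta\cdot z}w(\theta)w(-\theta)^T\mu(d\theta).
\end{gather*}
Stationary phase gives $\|R(z)\|\le C(1+|z|)^{-(d-1)/2}$. Hence
\begin{equation}\label{e.beta}
\|A(z)\|\le C\beta(z),\qquad\beta(z):=(1+k|z|)^{-(d-1)/2}.
\end{equation}
For $d=2$, $s>0$ and $|\theta|=1$, it gives more precisely
\begin{equation}\label{e.stat}
R(s\theta)=\frac1{\sqrt{2\pi s}}\sum_{\epsilon=\pm1}e^{i\epsilon(s-\pi/4)}w(\epsilon\theta)w(-\epsilon\theta)^T+O\big(\min(s^{-1/2},s^{-3/2})\big).
\end{equation}
At the origin, $\rho(s)=1-s^2/2d+O(s^4)$ and $\rho'(s)=-s/d+O(s^3)$.

\begin{lemma}\label{l.nd}
There is $N=N(d)$ such that $\|A(z)\|\le1-c\min(1,k|z|)^N$.
\end{lemma}

\begin{proof}
It is enough to prove this for $R(z)$ and $k=1$. Always $\|R(z)\|\le1$. If equality holds for some $z\ne0$, then $p(\theta)e^{i\theta\cdot z}=p'(\theta)$ on the sphere, for some non-zero affine functions $p,p'$. On a great circle through $z/|z|$ on which $p\not\equiv0$, the function $e^{i|z|\cos\alpha}$ would then be a ratio of trigonometric polynomials, which is false. Therefore $\det(I-R(z)^TR(z))$ is positive for $z\neq0$. It is an analytic function of $|z|$, it tends to $1$ at infinity, and it is at most $1-\|R(z)\|^2$. It vanishes to finite order at $0$, and the claim follows.
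\end{proof}

\subsection{Wiener--It\^o Chaos Decomposition of the Nodal Volume}

Let $J(v):=|v_1\wedge\dots\wedge v_m|$, so that $\gamma(J)=\bar J$. Consider the probability measure
$$\nu(d\xi):=\delta_0(du)\otimes\bar J^{-1}J(v)\gamma(dv).$$
It is invariant under a change of sign of any one $\xi_j$ and under simultaneous rotations of the $v_j$. Its marginal on a subfamily of the blocks is the measure $\nu$ of that subfamily. With $H_\alpha$ denoting the multivariate Hermite polynomials, put $F_q:=\sum_{|\alpha|=q}\nu(H_\alpha)H_\alpha/\alpha!$. Then $F_0=1$, each $F_q$ is even in each block, and $F_q=0$ for odd $q$. Since $\nu(v_jv_j^T)=\frac{d+1}dI$, we have
\begin{equation}\label{e.F2}
F_2=\frac12\sum_j\big(|v_j|^2/d-u_j^2\big).
\end{equation}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup. By Mehler's formula, the density of $\nu P_t$ with respect to $\gamma$ is
$$F^t:=\sum_qe^{-qt}F_q=(1-e^{-2t})^{-m/2}\exp\Big(-\frac{|u|^2}{2(e^{2t}-1)}\Big)\frac{P_tJ(v)}{\bar J}.$$
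Consequently, for $0<t\le1$ and $a\ge0$,
\begin{equation}\label{e.Ft}
|\nabla^aF^t(\xi)|\le C_at^{-(m+a)/2}(1+|\xi|)^m .
\end{equation}
Taking $a=0$ and $t=1/(1+q)$ gives $\|F_q\|^2_{L^2(\gamma)}\le C(1+q)^m$.

For a block-diagonal matrix $A=\diag(A_1,\dots,A_m)$ with $\|A\|\le1$, let $\E_A$ refer to a Gaussian pair $(\xi,\xi')$ of standard vectors with cross-covariance $A$. Put $\Phi_q(A):=\E_A[F_q(\xi)F_q(\xi')]$, which is a homogeneous polynomial of degree $q$ in $A$. For $\|A\|<1$ define
$$\Phi(A):=\bar J^{-2}\prod_j\big(1-\E_A[u_ju_j']^2\big)^{-1/2}\;\E_A\big[J(v)J(v')\,\big|\,u=u'=0\big],$$
and let $\Phi_{\ge q}:=\Phi-\sum_{q'<q}\Phi_{q'}$.

The fields are smooth and, by Lemma \ref{l.nd}, non-degenerate at pairs of distinct points. Thus $0$ is a.s. a regular value of $(b_1,\dots,b_m)$, and the Kac--Rice formulas of order one and two \cite[Chapter 6]{AW09} hold on all Borel sets. They state (\ref{e.mean}) and
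\begin{equation}\label{e.KR}
\E Y^2=\one_{\{m=d\}}\frac{|\D|}\lambda+\int g(z)\Phi(A(z))\,dz .
\end{equation}

\begin{lemma}\label{l.Phi}
For $\|A\|<1$ we have $\Phi(A)=\sum_q\Phi_q(A)$, with $|\Phi_q(A)|\le C(1+q)^m\|A\|^q$. For $q\in\{4,6\}$ and all wave-numbers,
\begin{equation}\label{e.dom}
|\Phi_{\ge q}(A(z))|\le C\begin{cases}(k|z|)^{1-d},&0<k|z|\le1,\\ (k|z|)^{-q(d-1)/2},&k|z|\ge1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\Phi_q$ follows from homogeneity and the Cauchy--Schwarz inequality. The number $\Phi(A)$ is the integral against $\nu\otimes\nu$ of the density of $(\xi,\xi')$ with respect to $\gamma\otimes\gamma$. Write $A=e^{-2t}A'$ with $t>0$ and $\|A'\|\le1$. A pair with cross-covariance $A$ arises from one with cross-covariance $A'$ by running two independent Ornstein--Uhlenbeck processes for time $t$. Hence $\Phi(A)=\E_{A'}[F^t(\xi)F^t(\xi')]=\sum_q\Phi_q(A)$. Together with (\ref{e.beta}) and Lemma \ref{l.nd}, this gives the second case of (\ref{e.dom}).

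For the first case it suffices to bound $\Phi(A(z))$. Conditioning does not increase Gaussian variances, so the conditional expectation in $\Phi$ is bounded. Also $(1-\rho(s)^2)^{-1/2}\le C(1+1/s)$. This settles the case $m<d$.

Let $m=d$. Conditionally on $u=u'=0$, the $v_j$ are independent and centred. In an orthonormal frame starting with $z/|z|$, the covariance of $v_j$ is $\diag(a(k_j|z|),1,\dots,1)$, where
$$a(s)=1-\frac{d\rho'(s)^2}{1-\rho(s)^2}\le C\min(1,s)^2.$$
Expanding the determinant, we get
$$\E[J(v)J(v')\mid u=u'=0]\le\E[\det(v)^2\mid u=u'=0]=(d-1)!\sum_ja(k_j|z|)\le C\min(1,K|z|)^2 .$$
This absorbs the factor $1+1/(K|z|)$ coming from the last wave. The other $d-1$ factors are each at most $C/(k|z|)$.
\end{proof}

In particular $Y\in L^2(\PP)$. Let $Y[q]$ be its projection on the $q$-th Wiener chaos.

\begin{lemma}\label{l.chaos}
For every domain, $Y[q]=\int_\D F_q(X(x))dx$. Hence $\Var Y[q]=\int g(z)\Phi_q(A(z))dz$ for $q\ge1$.
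\end{lemma}

\begin{proof}
This is the usual expansion (compare \cite{NPR19}); we check that it needs no regularity of $\D$. If $\D$ is a cube, average the normalised volumes of the level sets over the levels in $[-\varepsilon,\varepsilon]^m$. As $\varepsilon\to0$ these non-negative averages converge to $Y$ a.s., and their means converge to $|\D|$. So they converge in $L^1$. For $\zeta$ in the first chaos and $a(x):=\E[\zeta X(x)]$, the coarea formula then gives
$$\E\big[Ye^{is\zeta+s^2\E\zeta^2/2}\big]=\int_\D\int e^{isa(x)\cdot\xi+s^2|a(x)|^2/2}\,\nu(d\xi)\,dx,\qquad s\in\R .$$
Both sides are locally finite complex measures in $\D$, so the identity holds for all domains. Comparing the coefficients of $s^q$ shows that $Y$ and $\int_\D F_q(X)$ have the same scalar product with every $q$-th Wick power of such a $\zeta$. These Wick powers span the $q$-th chaos.
\end{proof}

Combining (\ref{e.KR}) with the last two lemmas, we obtain
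\begin{equation}\label{e.tail}
\sum_{q'\ge q}\Var Y[q']=\one_{\{m=d\}}\frac{|\D|}\lambda+\int g(z)\Phi_{\ge q}(A(z))dz,\qquad\qquad\sum_{q\ge6}\Var Y[q]\le Ck^{-d}.
\end{equation}

\subsection{The Malliavin--Stein method}

We quote three facts from \cite[Chapters 2, 3 and 6]{NP12}. Here $D$ is the Malliavin derivative and $L$ the Ornstein--Uhlenbeck generator.
\begin{enumerate}[label=\textbf{M.\arabic*}]
\item\label{M1} If $U,V\in\mathbb D^{1,2}$ and $\E U=0$, then $\E[UV]=\E\langle DV,-DL^{-1}U\rangle$.
\item\label{M2} If $h$ is Lipschitz, or bounded and continuous, the equation $\psi'(x)-x\psi(x)=h(x)-\gamma(h)$ has a $C^1$ solution with $\|\psi\|_\infty+\|\psi'\|_\infty\le C\min(\|h\|_\infty,\mathrm{Lip}(h))$.
\item\label{M3} (Peccati--Tudor) Consider a sequence of random vectors whose components lie in fixed Wiener chaoses and whose covariance matrices converge. If each component converges in law to a possibly degenerate Gaussian variable, then the vectors converge in law to a Gaussian vector.
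\end{enumerate}

\section{The 2nd chaotic projection}\label{s.two}

\begin{lemma}\label{l.two}
For every domain, $\Var Y[2]=\sum_jS(k_j)$, and $S$ is continuous and strictly positive on $[0,\infty)$. For $k\ge1$,
\begin{equation}\label{e.Sb}
k^dS(k)\le C\omega(1/k)\quad(d\ge3),\qquad\qquad k^2S(k)\le C\sqrt k\,\big(\omega(1/k)+k^{-2}\big)\quad(d=2).
\end{equation}
If $d=2$, then $Y[2]=\sum_i\alpha_i(Z_i^2-1)$, with independent standard Gaussian $Z_i$ and $\max_i|\alpha_i|\le C/k$.
\end{lemma}

\begin{proof}
By (\ref{e.F2}), $Y[2]=\frac12\sum_j\int_\D(k_j^{-2}|\nabla b_j|^2-b_j^2)$. In the spectral representation of $b_j$, the $j$-th term is a double Wiener integral with kernel $-\frac14|\theta+\theta'|^2\hat\one_\D(-k_j(\theta+\theta'))$. Its variance is $S(k_j)$. Continuity of $S$ is clear, and positivity follows from $\hat\one_\D(0)>0$.

The density of $\mu*\mu$ is proportional to $|\zeta|^{-1}(4-|\zeta|^2)^{(d-3)/2}$ on $\{|\zeta|<2\}$. Hence, for a constant $c_d>0$,
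\begin{equation}\label{e.Sw}
k^dS(k)=c_d\int|\hat\one_\D(\zeta)|^2\,\Omega(|\zeta|/k)\,d\zeta,\qquad\Omega(s):=s^3(4-s^2)^{(d-3)/2}\one_{\{s<2\}} .
\end{equation}
Averaging the identity $\int|\hat\one_\D(\zeta)|^2|e^{i\zeta\cdot z}-1|^2d\zeta=(2\pi)^d|\D\triangle(\D+z)|$ over $|z|\le1/k$ gives
$$\int|\hat\one_\D(\zeta)|^2\min(1,|\zeta|/k)^2d\zeta\le C\omega(1/k).$$
This proves (\ref{e.Sb}) for $d\ge3$. For $d=2$, choose $\chi\in C_c^\infty$ equal to $1$ on $\D$. By the Cauchy--Schwarz inequality, $|\hat\one_\D|^2\le C|\hat\one_\D|^2*|\hat\chi|$. The integral of $\Omega(|\cdot|/k)$ over the unit disc centred at $\zeta$ is at most $C\sqrt k\min(1,(1+|\zeta|)/k)^2$. Since $\hat\chi$ decays rapidly, $\Omega(|\cdot|/k)*|\hat\chi|$ obeys the same bound, and (\ref{e.Sb}) follows.

The $\alpha_i$ are the eigenvalues of the quadratic forms $\frac12\int_\D(k_j^{-2}|\nabla f|^2-|f|^2)$, where $f(x)=\int e^{ik_j\theta\cdot x}h(\theta)\mu(d\theta)$ and $h\in L^2(\mu)$. By Schur's test,
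$$\int_\D|f|^2\le C\int e^{-|x|^2/2}|f(x)|^2dx\le C\iint e^{-k_j^2|\theta-\theta'|^2/2}|h(\theta)h(\theta')|\,\mu(d\theta)\mu(d\theta')\le\frac C{k_j}\|h\|^2_{L^2(\mu)} .$$
The same estimate applies to the components of $\nabla f/k_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.var2} (iii)]
For $n\ge2$ put $T_n:=n!$ and $h_n:=T_n^{-\eta}$, and define
$$E_n:=\{x\in[0,2\pi]:\cos T_nx\ge0\},\qquad I_n:=(h_{n+1},h_n],\qquad\D:=\bigcup_nE_n\times I_n .$$
Since $h_nT_n\ge1$ and $(T_n)$ is lacunary, $\omega(s)\le C\sum_nh_n\min(1,T_ns)\le Cs^\eta$.

Consider the rectangle $\mathcal R_n$ of points $\zeta=(T_n+s,\zeta_2)$ with $|s|\le1/2$ and $|\zeta_2|\le1/h_n$. We have $\hat\one_\D(\zeta)=\sum_l\hat\one_{E_l}(T_n+s)\hat\one_{I_l}(\zeta_2)$. The set $E_l$ consists of $T_l+1$ intervals, so the terms with $l<n$ contribute $O(\sum_{l<n}h_lT_l/T_n)=o(h_n)$. The terms with $l>n$ contribute $O(h_{n+1})=o(h_n)$.

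For $l=n$ we have $|\hat\one_{I_n}(\zeta_2)|\ge|I_n|/2$. Moreover $\hat\one_{E_n}(T_n+s)\to\frac1\pi\int_0^{2\pi}e^{-isx}dx$ uniformly in $s$, and this limit has modulus at least $4/\pi$. Thus $|\hat\one_\D|\ge ch_n$ on $\mathcal R_n$ for large $n$.

Take $2k=T_n+2$. Since $h_n^{-2}\le T_n$, on $\mathcal R_n$ we have $1\le2k-|\zeta|\le3$, and so $\Omega(|\zeta|/k)\ge c\sqrt k$. By (\ref{e.Sw}), $k^2S(k)\ge c\sqrt k\,h_n^2|\mathcal R_n|\ge ck^{1/2-\eta}$. Finally, $\Var\N\ge\lambda^2S(k)$.
\end{proof}

\section{Smoothing of the higher chaotic projections}\label{s.high}

The next lemma allows us to replace the nodal volume by a smooth functional at a polynomial cost. The cost does not depend on $K/k$.

\begin{lemma}\label{l.noise}
For $0<t<1$ and all wave-numbers,
$$k^d\sum_{q\ge6}(1-e^{-qt})\Var Y[q]\le C\big(t^c+\omega(1/k)\big).$$
\end{lemma}

\begin{proof}
Put $\varepsilon:=t^a$, with $a>0$ to be chosen. By (\ref{e.tail}) we may assume that $\varepsilon$ is small. The sum in the statement equals
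\begin{equation}\label{e.n1}
\one_{\{m=d\}}\frac{|\D|}\lambda+\int g(z)\Big(\Phi_{\ge6}(A(z))-\Phi_{\ge6}(e^{-t}A(z))\Big)dz .
\end{equation}

\paragraph{Step 1.} On $\{k|z|\ge\varepsilon\}$, Lemmas \ref{l.nd} and \ref{l.Phi} bound the bracket by
$$Ct\sum_{q\ge6}q^{m+1}\|A(z)\|^q\le Ct\,\varepsilon^{-N(m+2)}\beta(z)^6.$$
Fix $a$ so small that $t\varepsilon^{-N(m+2)}\le\varepsilon$ and $t\le\varepsilon^5$. This region then contributes $O(\varepsilon k^{-d})$. On $\{k|z|<\varepsilon\}$ we use (\ref{e.dom}) and the boundedness of $\Phi_0,\Phi_2,\Phi_4$. It follows that (\ref{e.n1}) is at most
\begin{equation}\label{e.n2}
C\varepsilon k^{-d}+\one_{\{m=d\}}\frac{|\D|}\lambda-\int_{k|z|<\varepsilon}g(z)\Phi(e^{-t}A(z))dz .
\end{equation}
Since $\Phi\ge0$, we are done if $m<d$. We are also done if $m=d$ and $K\ge k/\varepsilon$, because then $1/\lambda\le C\varepsilon k^{-d}$.

\paragraph{Step 2.} Let $m=d$ and $K<k/\varepsilon$. We bound $\Phi$ from below using $J(v)J(v')\ge\det(v)\det(v')$. Put
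$$h_t(s):=\frac{-\sqrt d\,\rho'(s)}{\sqrt{e^{2t}-\rho(s)^2}} .$$
In an orthonormal frame starting with $z/|z|$, index the rows and columns of $R(z)$ by $0,\dots,d$. With $s=|z|$, its non-zero entries are
$$R_{00}=\rho,\quad R_{10}=-R_{01}=\sqrt d\,\rho',\quad R_{11}=-d\rho'',\quad R_{ii}=-d\rho'/s\quad(i\ge2).$$
Gaussian regression under $\E_{e^{-t}A(z)}$ gives, now with $s=k_j|z|$,
$$\frac{\E[v_j(v_j')^T\mid u=u'=0]}{\sqrt{1-e^{-2t}\rho(s)^2}}=\sqrt d\,\diag\Big(h_t'(s),\frac{h_t(s)}s,\dots,\frac{h_t(s)}s\Big).$$
Expanding the two determinants and using the independence of the waves, we find for $|z|=s$ that
$$\Phi(e^{-t}A(z))\ge\frac{(d-1)!\,d^{d/2}}{\bar J^2\prod_jk_j}\;s^{1-d}\,\frac{\partial}{\partial s}\prod_jh_t(k_js).$$
For $m=d$, the duplication formula gives $\bar J=(d-1)!\,\mathcal H^{d-1}(\mathbb S^{d-1})(2\pi)^{-d/2}$. Since $h_t(0)=0$, integration yields
$$\int_{|z|<\varepsilon/K}\Phi(e^{-t}A(z))dz\ge\frac1\lambda\prod_jh_t(\varepsilon k_j/K).$$
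For $s\in[\varepsilon^2,\varepsilon]$ we have $h_t(s)=1+O(s^2+t/s^2)=1+O(\varepsilon)$, so the right-hand side is at least $(1-C\varepsilon)/\lambda$. On this ball $g\ge|\D|-\omega(1/k)$, and $1/\lambda\le Ck^{-d}$. Hence (\ref{e.n2}) is at most $Ck^{-d}(\varepsilon+\omega(1/k))$.
\end{proof}

\section{Asymptotic variance}\label{s.var}

\subsection{Coefficients of the 4th chaos}

Let $\FF:=\nabla^4F_4$, regarded as a symmetric complex $4$-linear form. Then
\begin{equation}\label{e.Phi4}
\Phi_4(A)=\tfrac1{24}\langle\FF,A^{\otimes4}\FF\rangle .
\end{equation}
Let $w_j(\theta)$ be the vector equal to $w(\theta)$ in the $j$-th block and to $0$ elsewhere. The form $\FF$ vanishes on four such vectors if some block occurs an odd number of times. In the plane we write $e_\alpha=(\cos\alpha,\sin\alpha)$.

\begin{lemma}\label{l.F}
If $\mathbf e$ has law $\mu$, then
\begin{equation}\label{e.Fa}
\FF\big(w_j(\theta),w_j(-\theta),w_j(\theta'),w_j(-\theta')\big)=-d^2\Cov\big((\mathbf e\cdot\theta)^2,(\mathbf e\cdot\theta')^2\big).
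\end{equation}
For $d=2$ this equals $-\frac12\cos2\Delta$, where $\Delta$ is the angle between $\theta$ and $\theta'$. If $d=m=2$, then
\begin{multline}\label{e.Fb}
\FF\big(w_1(e_\alpha),w_1(e_{\alpha'}),w_2(e_\varphi),w_2(e_{\varphi'})\big)\\
=(1+\cos(\alpha-\alpha'))(1+\cos(\varphi-\varphi'))-\tfrac32\cos(\alpha+\alpha'-\varphi-\varphi').
\end{multline}
\end{lemma}

\begin{proof}
For (\ref{e.Fa}) we may take $m=1$. The symmetric part of $w(\theta)w(-\theta)^T$ is $M_\theta=\diag(1,d\,\theta\theta^T)$. Let $\mathcal I(s,s')$ be the integral against $\nu$ of the density, with respect to $\gamma$, of the centred Gaussian law with covariance $I+sM_\theta+s'M_{\theta'}$. By the heat equation for Gaussian densities, the left-hand side of (\ref{e.Fa}) equals $4\partial_s\partial_{s'}\mathcal I(0,0)$. In terms of the centred variables $a=d(\mathbf e\cdot\theta)^2-1$ and $a'=d(\mathbf e\cdot\theta')^2-1$,
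$$\mathcal I(s,s')=\E\sqrt{1+\frac{sa+s'a'}{1+s+s'}}=1-\frac18\E(sa+s'a')^2+O(|s|^3+|s'|^3).$$
This proves (\ref{e.Fa}).

Let $d=m=2$. Under $\nu$, the variables $|v_1|^2,|v_2|^2$ are independent, have law $\chi^2_3$, and are independent of the directions of $v_1,v_2$. The angle $\psi$ between $v_1$ and $v_2$ has density proportional to $|\sin\psi|$, so $\nu(\cos2\psi)=-1/3$. An orthonormal basis of the 2nd chaos of one block consists of $H_2(u)/\sqrt2$, $|v|^2/2-1$, the two components of $uv$, and the two components of $Q(v):=\frac12|v|^2e_{2\arg v}$. We have $\nu(Q(v_1)Q(v_2)^T)=-\frac38I$. Hence the part of $F_4$ of degree two in each block is
$$\big(\tfrac14|v_1|^2-\tfrac12u_1^2\big)\big(\tfrac14|v_2|^2-\tfrac12u_2^2\big)-\tfrac38\,Q(v_1)\cdot Q(v_2),$$
in agreement with \cite[Lemma 7.3]{Smu24}. Evaluated on $(w(e_\alpha),w(e_{\alpha'}))$, the Hessian of $\frac14|v|^2-\frac12u^2$ equals $-1-\cos(\alpha-\alpha')$, and that of $Q$ equals $-2e_{\alpha+\alpha'}$. This gives (\ref{e.Fb}).
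\end{proof}

Below we use the quantity $e(k):=\int_1^\infty\omega(s/k)s^{-2}ds\ge\omega(1/k)$. It tends to $0$ for every domain, and it is $O(k^{-\eta}\ln k)$ for $\eta$-regular ones.

\subsection{Dimensions $d\ge3$}

\begin{proof}[Proof of Theorem \ref{t.vard}]
For $r_2,\dots,r_m\in[0,1]$ define, with the convention $R(y/0)=0$,
\begin{equation}\label{e.Cdm}
C_{d,m}:=\one_{\{m=d\}}\frac{(2\pi d)^{d/2}}{\bar J}\prod_{j\ge2}r_j+\int_{\R^d}\Phi_{\ge4}\big(\diag(R(y),R(y/r_2),\dots,R(y/r_m))\big)dy .
\end{equation}
For $y\ne0$ the integrand is continuous in $(r_j)$. By (\ref{e.dom}) it is bounded by $C\min(|y|^{1-d},|y|^{2-2d})$, which is integrable. So $C_{d,m}$ is continuous. Substituting $y=kz$ in (\ref{e.tail}) and using (\ref{e.Sb}), we get
$$k^d\Var Y=|\D|\,C_{d,m}(k/k_2,\dots,k/k_m)+O(e(k)).$$

It remains to prove positivity. Let $\Psi(y):=\Phi_4(\diag(R(y),0,\dots,0))$, an integrable function. Since $\Var Y\ge\Var\E[Y[4]\mid b_1]=\int g(z)\Psi(kz)dz$, we have $C_{d,m}\ge\int\Psi$. By (\ref{e.Phi4}), $\Psi$ is the Fourier transform of the image $\tau$ of the measure
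$$\tfrac1{24}\big|\FF(w_1(\theta_1),\dots,w_1(\theta_4))\big|^2\mu^{\otimes4}(d\theta)$$
under $\theta_1+\dots+\theta_4$. So $\tau$ has a continuous density, equal to $(2\pi)^{-d}\int\Psi$ at the origin.

By (\ref{e.Fa}) with $\theta=\theta'$, there is a spherical cap $\mathcal U$ such that the weight above is bounded below on $\mathcal U^2\times(-\mathcal U)^2$. Let $\tau'$ be the image of $\mu^{\otimes2}|_{\mathcal U^2}$ under $\theta_1+\theta_2$. Cover its support by $O(\varepsilon^{-d})$ disjoint cubes $Q_l$ of diameter $\varepsilon$. By the Cauchy--Schwarz inequality,
$$\tau(\{|\zeta|\le\varepsilon\})\ge c\sum_l\tau'(Q_l)^2\ge c\,\varepsilon^d .$$
Hence $\int\Psi>0$.
\end{proof}

\subsection{The plane}

\begin{proof}[Proof of Theorem \ref{t.var2} (i) and (ii)]
By (\ref{e.tail}),
\begin{equation}\label{e.p1}
k^2\sum_{q\ge4}\Var Y[q]=4\pi r|\D|+\int g(y/k)\,\Psi_r(y)\,dy,\qquad\Psi_r(y):=\Phi_{\ge4}\big(\diag(R(y),R(y/r))\big).
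\end{equation}

\paragraph{Step 1.} Let $y=s\theta$ with $s\ge1$, and put $r_1=1$, $r_2=r$. We insert (\ref{e.stat}) in (\ref{e.Phi4}) and use (\ref{e.dom}) with $q=6$. Up to an error $O(s^{-3})$, $\Psi_r(y)$ is the sum, over the choices of four pairs $(j_l,\epsilon_l)$, of
$$\frac1{24}\,\big|\FF\big(w_{j_1}(\epsilon_1\theta),\dots,w_{j_4}(\epsilon_4\theta)\big)\big|^2\prod_{l=1}^4\sqrt{\frac{r_{j_l}}{2\pi s}}\;e^{i\epsilon_l(s/r_{j_l}-\pi/4)} .$$
By rotation invariance the coefficients do not depend on $\theta$. Lemma \ref{l.F} evaluates the terms with two signs of each kind:
\begin{itemize}
\item if one wave occurs four times, there are $6$ orderings and $|\FF|=1/2$;
\item if each wave occurs once with each sign, there are $24$ orderings and $|\FF|=3/2$;
\item if one wave carries both plus signs and the other both minus signs, there are $6$ orderings for each of the two choices, and $|\FF|=5/2$.
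\end{itemize}
All other non-zero terms oscillate with frequency at least $2$ in modulus. Thus, for $y\ne0$ and $s=|y|$,
\begin{equation}\label{e.p2}
\Psi_r(y)=\frac{\one_{\{s\ge1\}}}{s^2}\Big(\frac{1+36r+r^2+50r\cos(2(r^{-1}-1)s)}{64\pi^2}+\sum_la_lr^{p_l}e^{i\tau_ls}\Big)+E_r(y).
\end{equation}
Here the sum is finite, the $a_l$ are constants, $p_l\in\{0,1,2\}$, and $|\tau_l|\in\{2,4,2/r,4/r,2+2/r\}$. We have $p_l\ge1$ whenever $\tau_l$ depends on $r$. The remainder satisfies $|E_r(y)|\le C\min(s^{-1},s^{-3})$, and it is continuous in $r\in[0,1]$ for fixed $y$.

\paragraph{Step 2.} We have $\int g(y/k)E_r(y)dy=|\D|\int E_r+O(e(k))$. For the oscillating terms, put $f(s):=(\bar g(s/k)-|\D|)/s$ and $h:=\pi/|\tau_l|\le\pi/2$. A shift by half a period gives
$$2\Big|\int_1^\infty f(s)e^{i\tau_ls}ds\Big|\le\int_1^\infty|f(s+h)-f(s)|ds+\int_1^{1+h}|f|\le C\big(\omega(1/k)\ln k+e(k)\big),$$
where we used that $\bar g$ has compact support. Define
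$$c_0(r):=32\pi\Big(4\pi r+\int E_r+2\pi\sum_la_lr^{p_l}\int_1^\infty e^{i\tau_ls}\frac{ds}s\Big),$$
which is continuous on $[0,1]$. From (\ref{e.p1}) and (\ref{e.p2}),
\begin{equation}\label{e.p3}
32\pi k^2\sum_{q\ge4}\Var Y[q]=\int_{1/k}^\infty\big(1+36r+r^2+50r\cos2\delta s\big)\bar g(s)\frac{ds}s+|\D|c_0(r)+O(e(k)\ln k).
\end{equation}

\paragraph{Step 3.} We have $\int_{1/k}^1\cos(2\delta s)\frac{ds}s=\ln_+\frac k{1+\delta}+O(1)$. So the integral in (\ref{e.p3}) equals
$$|\D|\Lambda+O\Big(1+\int_{1/k}^1\omega(s)\frac{ds}s\Big).$$
The error is $o(\ln k)$ for every domain, and $O(1)$ for $\eta$-regular ones. It remains to add $\Var Y[2]=S(k)+S(K)$ and to multiply by $\lambda^2=k^2K^2/16\pi^2$. For $\eta$-regular domains, (\ref{e.Sb}) gives $k^2(S(k)+S(K))\le Ck^{1/2-\eta}$.
\end{proof}

The computation applies to $d=2$, $m=1$ on setting $r=0$. With (\ref{e.tail}), it follows that for every planar domain, $m\in\{1,2\}$ and large $k$,
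\begin{equation}\label{e.Y4}
k^2\Var Y[4]\asymp\ln k .
\end{equation}

\section{Convergences in distribution}\label{s.dist}

\subsection{Two diagram estimates}

Graphs below may have multiple edges but no loops. A function has \textit{rank at least $q$} if it is orthogonal in $L^2(\gamma)$ to all polynomials of degree less than $q$.

\begin{lemma}\label{l.diag}
Let $\xi^1,\dots,\xi^n$ be jointly Gaussian standard vectors with $\|\E[\xi^i(\xi^j)^T]\|\le\beta_{ij}$ for $i\ne j$. Let $f_i$ be smooth, with derivatives of polynomial growth, and of rank at least $q_i\ge0$. Put $Q:=1+\sum q_i$ and $\|f\|_*:=\sum_{a\le Q}\|\nabla^af\|_{L^n(\gamma)}$. Then
$$\Big|\E\prod_if_i(\xi^i)\Big|\le C\prod_i\|f_i\|_*\sum_{\mathcal G}\prod_{ij\in\mathcal G}\beta_{ij},$$
where $\mathcal G$ runs over the graphs on $\{1,\dots,n\}$ with at most $Q$ edges and $\deg(i)\ge q_i$ for all $i$. Here $C$ depends only on $n$, $Q$ and the dimension.

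For $I\subset\{1,\dots,n\}$, the same bound holds for $|\Cov(\prod_{i\in I}f_i(\xi^i),\prod_{i\notin I}f_i(\xi^i))|$, with the sum restricted to graphs having an edge between $I$ and its complement.
\end{lemma}

\begin{proof}
We prove the first bound, with $Q-1$ in place of $Q$, by induction on $\sum q_i$. If all $q_i=0$, it is H\"older's inequality. Suppose that $q_1\ge1$. Then $f_1=\xi\cdot\mathbf f-\operatorname{div}\mathbf f$, where $\mathbf f:=\int_0^\infty e^{-s}P_s\nabla f_1\,ds$. Gaussian integration by parts gives
$$\E\prod_if_i(\xi^i)=\sum_{j>1}\E\Big[\mathbf f(\xi^1)^T\,\E[\xi^1(\xi^j)^T]\,\nabla f_j(\xi^j)\prod_{l\ne1,j}f_l(\xi^l)\Big].$$
The components of $\mathbf f$ have rank at least $q_1-1$, and those of $\nabla f_j$ have rank at least $(q_j-1)_+$. Also $\|\nabla^a\mathbf f\|_{L^n}\le\|\nabla^{a+1}f_1\|_{L^n}$. We apply the induction hypothesis and add the edge $1j$.

For the covariance, let $\E_s$ refer to the Gaussian law in which the covariances between $I$ and its complement are multiplied by $s\in[0,1]$. By Gaussian interpolation the covariance equals
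$$\sum_{i\in I,\,j\notin I}\int_0^1\E_s\Big[\nabla f_i(\xi^i)^T\,\E[\xi^i(\xi^j)^T]\,\nabla f_j(\xi^j)\prod_{l\neq i,j}f_l(\xi^l)\Big]ds .$$
We apply the first bound under $\E_s$ and add the edge $ij$.
\end{proof}

\begin{lemma}\label{l.count}
Let $\mathcal G$ be a connected graph on $n\ge3$ vertices, all of degree at least $4$. For $k\ge2$,
$$k^{nd/2}\int_{\D^n}\prod_{ij\in\mathcal G}\beta(x_i-x_j)\,dx\le C_{\mathcal G}.$$
If $d\ge3$, or if some vertex has degree at least $5$, the bound improves to $C_{\mathcal G}\,k^{-1/5}$.
\end{lemma}

\begin{proof}
Put $y_i=kx_i$ and choose an integer $M\ge1$ with $k\operatorname{diam}\D\le2^M\asymp k$. For $0\le l<M$, let $\Pi_l$ be the partition of the vertices into the clusters obtained by joining $i$ and $j$ whenever $|y_i-y_j|\le2^l$.

A minimal spanning tree of the points $y_i$ has exactly $|\Pi_l|-1$ edges longer than $2^l$. So the configurations $y$ with a given chain $(\Pi_l)$ have volume at most
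$$Ck^d\prod_l2^{d(|\Pi_l|-1)}\le C\prod_l2^{d|\Pi_l|}.$$
On them the integrand is at most $C\prod_l2^{-(d-1)e(\Pi_l)/2}$, where $e(\Pi)$ counts the edges of $\mathcal G$ between different blocks. Let $e(B)$ count the edges leaving a block $B$. The quantity to be estimated is then at most
$$C\sum_{(\Pi_l)}\prod_{l<M}2^{-\vartheta(\Pi_l)},\qquad\vartheta(\Pi):=\sum_{B\in\Pi}\Big(\frac{d|B|}2-d+\frac{d-1}4e(B)\Big).$$

A singleton contributes at least $d/2-1\ge0$ to $\vartheta$. It contributes at least $1/4$ if $d\ge3$ or if its degree is at least $5$. A larger block contributes at least $1/4$, because either $e(B)\ge1$ or $|B|=n\ge3$. Thus $\vartheta(\Pi)\ge1/4$, except that $\vartheta=0$ when $d=2$, $\mathcal G$ is $4$-regular and $\Pi$ consists of singletons.

A chain has $M$ terms and is determined by the number of occurrences of each partition other than the one into singletons. So the sum is bounded by a product of convergent geometric series. If the exception does not occur, the sum is at most $(M+1)^C2^{-M/4}\le Ck^{-1/5}$.
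\end{proof}

\subsection{Normal approximation of the smoothed functional}

Let $k\ge2$ and $t:=k^{-\varepsilon_0}$, with $\varepsilon_0=\varepsilon_0(d)>0$ fixed in the next proof. Put
$$G^t:=\sum_{q\ge6}e^{-qt}F_q,\qquad U:=k^{d/2}\int_\D(F_4+G^t)(X(x))dx,\qquad\sigma^2:=\E U^2,\qquad W:=U/\sigma .$$
By Lemmas \ref{l.chaos} and \ref{l.noise},
\begin{equation}\label{e.app}
\E\big(k^{d/2}(Y-\E Y)-U\big)^2\le k^d\Var Y[2]+C\big(k^{-c}+\omega(1/k)\big).
\end{equation}
For large $k$ we have $\sigma^2\asymp\ln k$ if $d=2$, by (\ref{e.tail}) and (\ref{e.Y4}). If $d\ge3$, we have $\sigma^2\asymp1$ by Theorem \ref{t.vard}, (\ref{e.Sb}) and (\ref{e.app}). Define the derivation $\partial V:=\langle DV,-DL^{-1}U\rangle$.

\begin{lemma}\label{l.gamma}
If $d\ge3$, then $\Var(\partial U)\le Ck^{-c}$. If $d=2$, then
$$\Var(\partial U)+\E(\partial^2U)^2+\E(\partial^3U)^2\le C,\qquad\E U^3=k^3\,\E\big(Y[4]^3\big)+O(k^{-c}).$$
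\end{lemma}

\begin{proof}
For a centred function $G$ write $\widetilde G:=\int_0^\infty P_sG\,ds$. This operation preserves the rank and does not increase the $L^p$ norms of derivatives of positive order. For smooth $f$ and $G=F_4+G^t$,
$$\partial\big[f(X(x))\big]=k^{d/2}\int_\D\nabla f(X(x))^TA(x-y)\,\nabla\widetilde G(X(y))\,dy .$$
By the Leibniz rule, for $n\in\{2,3,4\}$ the variable $\partial^{n-1}U$ is a finite sum of terms
\begin{equation}\label{e.tree}
k^{nd/2}\int_{\D^n}\prod_{ij\in\mathcal T}a_{ij}(x_i-x_j)\prod_{i=1}^nf_i(X(x_i))\,dx .
\end{equation}
Here $\mathcal T$ is a tree on $\{1,\dots,n\}$ and each $a_{ij}$ is an entry of $A$. Each $f_i$ is a partial derivative of order $\deg_{\mathcal T}(i)$ of one of $F_4,\widetilde F_4,G^t,\widetilde G^t$.

In the first two cases $f_i$ has rank at least $4-\deg_{\mathcal T}(i)$, and $\|f_i\|_*\le C$. In the last two cases it has rank at least $6-\deg_{\mathcal T}(i)$, and $\|f_i\|_*\le Ct^{-C}$ by (\ref{e.Ft}), with an exponent depending only on $d$.

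We bound the variance of (\ref{e.tree}) by the second part of Lemma \ref{l.diag}, with $\beta_{ij}=C\beta(x_i-x_j)$. Together with the two copies of $\mathcal T$, each resulting graph is a connected graph on $2n$ vertices with all degrees at least $4$. If some $f_i$ comes from $G^t$ or $\widetilde G^t$, then some degree is at least $6$. By Lemma \ref{l.count}, the variance is at most
$$C\big(\one_{\{d=2\}}+t^{-C}k^{-1/5}\big).$$
For $n=3,4$, the first part of Lemma \ref{l.diag} gives the same bound for the absolute value of the mean of (\ref{e.tree}).

Similarly, each term in the expansion of $\E U^3$ which contains $G^t$ is $O(t^{-C}k^{-1/5})$, since a graph on three vertices without isolated vertices is connected. We fix $\varepsilon_0$ so that $t^{-C}\le k^{1/10}$ in all these bounds.
\end{proof}

\begin{lemma}\label{l.edge}
Let $k$ be large. If $d\ge3$, then $W_1(W,Z)\le Ck^{-c}$. If $d=2$, then for every Lipschitz function $h$,
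\begin{equation}\label{e.edge}
\Big|\E h(W)-\gamma(h)-\frac{\E W^3}6\gamma(H_3h)\Big|\le\frac{C\min(\|h\|_\infty,\mathrm{Lip}(h))}{(\ln k)^2},
\end{equation}
and $|\E W^3|\le C(\ln k)^{-3/2}$.
\end{lemma}

\begin{proof}
Put $V_1:=\sigma^{-2}\partial U-1$, $V_2:=\sigma^{-1}\partial V_1$ and $V_3:=\sigma^{-1}\partial V_2$. By \ref{M1}, $\E V_1=0$ and $\E V_2=\E[WV_1]=\frac12\E W^3$. If $\psi$ is associated with $h$ as in \ref{M2} and $V\in\{1,V_1,V_2\}$, then \ref{M1} gives
\begin{equation}\label{e.stein}
\E[h(W)V]=\gamma(h)\E V-\E[\psi'(W)VV_1]-\sigma^{-1}\E[\psi(W)\partial V].
\end{equation}
Taking $V=1$ and using Lemma \ref{l.gamma} proves the claim for $d\ge3$.

Let $d=2$. By Lemma \ref{l.gamma}, $\|V_n\|_{L^2}\le C\sigma^{-n-1}$ for $n=1,2,3$. Let $\psi_1,\psi_2,\psi_3$ be the solutions in \ref{M2} associated with $h$, $\psi_1'$, $\psi_2$ respectively. Applying (\ref{e.stein}) three times, we get
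\begin{align*}
\E h(W)-\gamma(h)&=-\E[\psi_1'(W)V_1]=\E[\psi_2'(W)V_1^2]+\E[\psi_2(W)V_2]\\
&=\gamma(\psi_2)\E V_2+\E[\psi_2'(W)V_1^2]-\E[\psi_3'(W)V_2V_1]-\E[\psi_3(W)V_3].
\end{align*}
The last three terms are $O(\sigma^{-4}\min(\|h\|_\infty,\mathrm{Lip}(h)))$. For any pair $(h,\psi)$ as in \ref{M2} and $q\ge1$, integration by parts gives $\gamma(H_qh)=-q\gamma(H_{q-1}\psi)$. Hence
$$\gamma(\psi_2)=-\gamma(H_1\psi_1')=-\gamma(H_2\psi_1)=\tfrac13\gamma(H_3h).\qedhere$$
\end{proof}

\subsection{The limit laws}

\begin{proof}[Proof of Theorem \ref{t.law}]
We treat the four assertions in turn.

\paragraph{Step 1.} Let $k\to\infty$. By Lemma \ref{l.edge}, $W\overset d\to Z$. If $d\ge3$, then (\ref{e.Sb}) and (\ref{e.app}) give $\|\tN-W\|_{L^2}\to0$, and the CLT follows.

Let $d=2$. By (\ref{e.tail}) and (\ref{e.Y4}), the variable $Y[4]/\sqrt{\Var Y[4]}$ is asymptotically $L^2$-equivalent to $W$, and $\tN$ is asymptotically $L^2$-equivalent to $(Y[2]+Y[4])/\sqrt{\Var Y}$. Pass to a subsequence along which $\Var Y[2]/\Var Y$ converges. By Lemma \ref{l.two} and (\ref{e.Y4}),
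$$\max_i|\alpha_i|/\sqrt{\Var Y}\le C(\ln k)^{-1/2}\longrightarrow0 .$$
So $Y[2]/\sqrt{\Var Y}$ has a possibly degenerate Gaussian limit, by Lyapunov's theorem. Now \ref{M3} gives $\tN\overset d\to Z$. As every subsequence has such a further subsequence, the CLT holds.

\paragraph{Step 2.} Since $Y\ge0$ and $\Var Y\ge S(k)$, we have $\tN\ge-|\D|/\sqrt{S(k)}$. By Lemma \ref{l.two}, $S$ is bounded below on every interval $[0,k_0]$. Therefore
\begin{equation}\label{e.low}
\inf_{k\le k_0}\min\big(\dK(\tN,Z),W_1(\tN,Z)\big)>0,
\end{equation}
where the infimum is over all wave-numbers with $k\le k_0$. In particular, the CLT requires $k\to\infty$.

\paragraph{Step 3.} In case (i), let $Y^*$ be the variable $Y$ built from the waves $B_j(k_j^*\,\cdot)$, $j\le p$. By the marginal property of $\nu$, the function $\Phi(\diag(A_1,\dots,A_p,0,\dots,0))$ is the function $\Phi$ of this smaller system. So (\ref{e.KR}), (\ref{e.dom}) and dominated convergence give $\E Y^2\to\E(Y^*)^2$. Here we note that $1/\lambda\to0$ if $p<m$.

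For fixed $q$, Lemma \ref{l.chaos} expresses $\E\big[Y[q]\,Y^*[q]\big]$ as the integral over $\D^2$ of a fixed polynomial in the matrices $R(k_jx-k_j^*y)$, $j\le p$. It therefore converges to $\E(Y^*[q])^2$. Since $\E Y^2$ is bounded, summing over $q$ gives $\E[YY^*]\to\E(Y^*)^2$. Thus $Y\to Y^*$ in $L^2$. As $\Var Y^*>0$, this proves (i).

\paragraph{Step 4.} If $k\to0$, then $\PP(\N>0)\le\PP(B_1\text{ vanishes in }k\D)\to0$. From $(\E\N)^2\le\PP(\N>0)\E\N^2$ we get $\E\N/\sqrt{\Var\N}\to0$. On $\{\N=0\}$ we have $\tN=-\E\N/\sqrt{\Var\N}$, which proves (ii).
\end{proof}

\subsection{The third moment in the two-energy model}

In this subsection $d=m=2$ and $\D$ is any domain. We will use the following form of the Riemann--Lebesgue lemma. The map $x\mapsto(\ell_1,\ell_2,\ell_3)$ is a submersion outside the null set of collinear triples. Therefore, for every $f\in L^1(\D^3)$,
\begin{equation}\label{e.RL}
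\int_{\D^3}f(x)\,e^{i(\tau_1\ell_1+\tau_2\ell_2+\tau_3\ell_3)}dx\longrightarrow0\qquad\text{as }|\tau|\to\infty .
\end{equation}

\begin{lemma}\label{l.third}
We have $k^3\,\E\big(Y[4]^3\big)=-\mathsf s(r,\delta)/(64\pi^3)+o(1)$.
\end{lemma}

\begin{proof}
By Wick's formula, $\E\prod_{i=1}^3F_4(X(x_i))$ equals $1/8$ times the contraction of three copies of $\FF$, placed at the vertices of a triangle, with two copies of $A(x_i-x_{i+1})$ on the $i$-th side. After multiplication by $k^3$ this is bounded by $C/(\ell_1\ell_2\ell_3)$, which is integrable on $\D^3$. By dominated convergence, replacing each $R$ by the main term of (\ref{e.stat}) costs $o(1)$.

The $i$-th side now carries two labels $(j,\epsilon)$ and $(j',\epsilon')$, and it oscillates in $\ell_i$ with frequency $\epsilon k_j+\epsilon'k_{j'}$. By (\ref{e.RL}), we may discard all terms in which $\epsilon=\epsilon'$ on some side. Since $\FF$ is even in each block, either $j=j'$ on all three sides, or $j\ne j'$ on all three sides.

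In the first case, a side carrying wave $j$ has two choices of signs, and total weight $1/(\pi k_j\ell_i)$. By Lemma \ref{l.F}, a vertex between sides carrying the waves $j$ and $l$ contributes $-\frac12\mathsf H_{jl}\cos2\Delta_i$, where $\mathsf H=\left(\begin{smallmatrix}1&3\\3&1\end{smallmatrix}\right)$. These terms give
$$-\frac T{64\pi^3}\Tr\big[(\mathsf H\diag(1,r))^3\big]=-\frac{(1+27r+27r^2+r^3)\,T}{64\pi^3}.$$

In the second case, let $\epsilon_i$ be the sign of the second wave on the $i$-th side. The two orderings of the labels give this side the weight $e^{\mathrm i\epsilon_i\delta\ell_i}/(\pi\sqrt{kK}\,\ell_i)$. At the vertex $x_{i+1}$, the first wave has directions $\epsilon_i\theta_i$ and $-\epsilon_{i+1}\theta_{i+1}$, and the second wave has the opposite directions. By (\ref{e.Fb}), the vertex contributes
$$(1-\epsilon_i\epsilon_{i+1}\cos\Delta_i)^2-\tfrac32=-\tfrac12\big(4\epsilon_i\epsilon_{i+1}\cos\Delta_i-\cos2\Delta_i\big).$$
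These terms give $-r^{3/2}\Theta(\delta)/(64\pi^3)$.
\end{proof}

To obtain a lower bound on the rate, we must exclude a cancellation between the two contributions.

\begin{lemma}\label{l.pos}
We have $T>0$ and $\Theta(\delta)\ge-32T$ for all $\delta$. Hence $\mathsf s(r,\delta)\ge T$. Moreover, $\Theta(0)>0$ and $\Theta(\delta)\to0$ as $\delta\to\infty$.
\end{lemma}

\begin{proof}
For a continuous map $p:\mathbb S^1\to\R^n$, let $\mathcal B^p_\delta$ be the operator on $L^2(\D;\mathbb C^n)$ whose kernel at $x-y=\ell\theta$ is
$$\frac1{2\ell}\sum_{\epsilon=\pm1}e^{i\epsilon\delta\ell}p(\epsilon\theta)p(\epsilon\theta)^T .$$
It is bounded, by Schur's test. It is also non-negative: extending $f$ by zero and using polar coordinates,
$$\langle f,\mathcal B^p_\delta f\rangle=\pi\int\mu(d\theta)\int_{\theta^\perp}\Big|\int_\R e^{-i\delta s}\,p(\theta)\cdot f(y+s\theta)\,ds\Big|^2dy .$$
Its kernel is locally in $L^{3/2}$ as a function of $x-y$. By Young's inequality, a product of three such operators, with constant matrices inserted, has a continuous kernel on $\overline\D\times\overline\D$. By Mercer's theorem, $\mathcal B_\delta^p$ therefore lies in the Schatten class of order $3$, and the trace of such a product is the integral of its kernel over the diagonal.

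Let $n(e_\alpha):=e_{2\alpha}$ and let $n^\perp$ be its rotation by $\pi/2$. The operators $\mathcal A:=\mathcal B_\delta^n$ and $\mathcal A':=\mathcal B_\delta^{n^\perp}$ are unitarily equivalent. Their sum has kernel $\ell^{-1}\cos(\delta\ell)I_2$. Both are non-negative, so expanding the cube and using H\"older's inequality gives
$$2\Tr\mathcal A^3\le\Tr(\mathcal A+\mathcal A')^3=2\int_{\D^3}\prod_i\frac{\cos\delta\ell_i}{\ell_i}\,dx\le8\Tr\mathcal A^3 .$$
Put $T_*:=\int_{\D^3}(\ell_1\ell_2\ell_3)^{-1}dx$ and note that $T=\Tr(\mathcal B_0^n)^3$. We obtain
\begin{equation}\label{e.TT}
\Tr(\mathcal B_\delta^n)^3\le T_*\le4T .
\end{equation}
In particular $T>0$.

Now take $p(\theta):=(\theta,n(\theta))\in\R^4$, and put $\mathcal B:=\mathcal B^p_\delta$, $\mathsf Q:=\diag(4,4,-1,-1)$ and $\mathsf P:=\diag(0,0,1,1)$. By the definition of $\Theta$,
$$\Theta(\delta)=8\Tr(\mathsf Q\mathcal B)^3=8\Tr(\mathcal B^{1/2}\mathsf Q\mathcal B^{1/2})^3 .$$
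Since $\mathsf Q\ge-\mathsf P$, the min--max principle and (\ref{e.TT}) give
$$\Theta(\delta)\ge-8\Tr(\mathcal B^{1/2}\mathsf P\mathcal B^{1/2})^3=-8\Tr(\mathcal B_\delta^n)^3\ge-32T .$$
As $27r+27r^2\ge54r^{3/2}$, it follows that $\mathsf s(r,\delta)\ge T$.

Finally, $\Theta(\delta)\to0$ by (\ref{e.RL}). Summing over the signs gives $\Theta(0)=8(64T_1-T)$, where $T_1:=\Tr(\mathcal B_0^{\mathrm{id}})^3$ and $\mathrm{id}(\theta)=\theta$. The proof of (\ref{e.TT}), with $\mathrm{id}$ in place of $n$, gives $4T_1\ge T_*\ge T$. Thus $\Theta(0)>0$.
\end{proof}

\subsection{Rates of convergence}

\begin{proof}[Proof of Theorem \ref{t.rate}]
Under the assumptions of either part, (\ref{e.Sb}) gives $k^d\Var Y[2]\le Ck^{-c}$. By (\ref{e.app}), for large $k$ and some $c_1>0$,
\begin{equation}\label{e.fin}
\|\tN-W\|_{L^2}\le Ck^{-c_1}.
\end{equation}
Part (ii) follows from Lemma \ref{l.edge} and the inequality $\dK(\cdot,Z)\le2\sqrt{W_1(\cdot,Z)}$.

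Let $d=m=2$. By (\ref{e.log}) and (\ref{e.app}), $\sigma^2=|\D|\Lambda/32\pi+O(1)$. Lemmas \ref{l.gamma}, \ref{l.third} and \ref{l.pos} give
$$\E W^3=-\frac{\mathsf s(r,\delta)+o(1)}{64\pi^3}\Big(\frac{32\pi}{|\D|\Lambda}\Big)^{3/2}=-(1+o(1))\kappa,\qquad\kappa\asymp(\ln k)^{-3/2}.$$
For $1$-Lipschitz $h$ we have $\gamma(H_3h)=\gamma(H_2h')$. The supremum of this quantity over such $h$ is $\E|H_2(Z)|=4/\sqrt{2\pi e}$. Together with (\ref{e.edge}) and (\ref{e.fin}), this gives the formula for $W_1$.

Next, bound $\one_{(-\infty,x]}$ from above and from below by piecewise linear functions $h$ with values in $[0,1]$, which differ from it only on an interval of length $k^{-c_1/2}$. For these functions,
$$|\E h(\tN)-\E h(W)|\le Ck^{-c_1/2}.$$
The right-hand side of (\ref{e.edge}) is $O((\ln k)^{-2})=o(\kappa)$, uniformly in $x$. Since $\gamma(H_3\one_{(-\infty,x]})=-(x^2-1)\phi(x)$, the Edgeworth expansion follows. The maximum of $|x^2-1|\phi(x)$ is $1/\sqrt{2\pi}$, which gives the formula for $\dK$.

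This proves the two-sided bound for $k\ge k_0$ and all $K\ge k$, where $k_0$ depends only on $\D$ and $\eta$. For $k\le k_0$ it follows from (\ref{e.low}) and the trivial bounds $\dK\le1$, $W_1\le2$.
\end{proof}

\begin{thebibliography}{BBNP12}

\bibitem[AW09]{AW09} J.-M. Aza\"is and M. Wschebor. \textit{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem[Ber77]{Ber77} M. V. Berry. Regular and irregular semiclassical wavefunctions. \textit{J. Phys. A} 10, 1977.

\bibitem[Ber02]{Ber02} M. V. Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. \textit{J. Phys. A} 35, 2002.

\bibitem[BD00]{BD00} M. V. Berry and M. R. Dennis. Phase singularities in isotropic random waves. \textit{Proc. R. Soc. Lond. A} 456, 2000.

\bibitem[BBNP12]{BBNP12} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati. Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants. \textit{ALEA} 9, 2012.

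\bibitem[DEL21]{DEL21} F. Dalmao, A. Estrade and J. R. Le\'on. On 3-dimensional Berry's model. \textit{ALEA} 18, 2021.

\bibitem[Gas25]{Gas25} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356, 2025.

\bibitem[GPS26]{GPS26} L. Gass, G. Peccati and M. Stecconi. Scars in random waves and the FGF 1/2 universality class. arXiv:2606.07842, 2026.

\bibitem[LM92]{LM92} F. Liu and G. F. Mazenko. Defect-defect correlation in the dynamics of first-order phase transitions. \textit{Phys. Rev. B} 46, 1992.

\bibitem[NP10]{NP10} I. Nourdin and G. Peccati. Cumulants on the Wiener space. \textit{J. Funct. Anal.} 258, 2010.

\bibitem[NP12]{NP12} I. Nourdin and G. Peccati. \textit{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem[NPR19]{NPR19} I. Nourdin, G. Peccati and M. Rossi. Nodal statistics of planar random waves. \textit{Comm. Math. Phys.} 369, 2019.

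\bibitem[Smu24]{Smu24} K. Smutek. Fluctuations of the nodal number in the two-energy planar Berry random wave model. arXiv:2402.18219, 2024.

\bibitem[Taq77]{Taq77} M. S. Taqqu. Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \textit{Z. Wahrsch. Verw. Gebiete} 40, 1977.

\bibitem[Wei60]{Wei60} S. Weinberg. High-energy behavior in quantum field theory. \textit{Phys. Rev.} 118, 1960.

\end{thebibliography}

\end{document}
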